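\documentclass[leqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\rd}{\mathrm d}
\newcommand{\On}{T_\lambda^\mu}
\newcommand{\Off}{T_\mu^\lambda}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\soc}{soc}
\newcommand{\para}[1]{\bigskip\noindent(#1)\ }
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\begin{document}
\title{\bf Loewy series of singular $G_1T$-Verma modules\\ from the regular block}
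\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe and Kaneda proved that the $G_1T$-Verma modules of singular highest weights
are rigid, and computed their Loewy series, by means of Riche's theorem that the
singular blocks of the Frobenius kernel $G_1$ are Koszul. We deduce their result,
including its parabolic version, from the regular case by comparing two elementary
bounds on the complexity of a module. The proof uses no geometry and no grading on
a singular block. It requires only that the characteristic exceed the Coxeter
number and that Lusztig's character formula hold.
\end{abstract}

Consider a simple, simply connected algebraic group $G$ over an algebraically
closed field $\Bbbk$ of characteristic $p>0$, with maximal torus $T$ and Frobenius
kernel $G_1$. This note is about the socle and radical series of the $G_1T$-Verma
modules.

For $p$-regular highest weights these series were found by Andersen and Kaneda
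\cite{AK}, subject to Lusztig's character formula. Under the same hypothesis
Andersen, Jantzen and Soergel \cite{AJS} showed that the regular blocks are Koszul,
and Abe and Kaneda \cite{AbK1} treated the parabolically induced modules in those
blocks. The singular case was settled in \cite{AbK2}. That proof rests on Riche's
Koszul gradings of the singular blocks and on their compatibility with translation
\cite{Ri}. These come from the localization theory of Bezrukavnikov, Mirkovi\'c and
Rumynin and from a Koszul duality for dg-sheaves. Hardesty \cite{H} has since
handled one family of singular blocks of $SL_n$ by direct calculation, but we know
of no other proof in general. Here we pass from the regular case to the singular
one by a short homological argument.

We need some notation. Let $\Lambda$ be the character group of $T$, $R^+$ a positive
system of the root system $R$, $\rho$ its half sum, and $h$ the Coxeter number. Let
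$B\supset T$ be the Borel subgroup with roots $-R^+$, and put $N=|R^+|=\dim G/B$. The
affine Weyl group $W_a$ is generated by the reflections in the hyperplanes
\[
H_{\alpha,n}=\{v\in\Lambda\otimes\bbR\mid\langle v+\rho,\alpha^\vee\rangle=pn\},
\qquad \alpha\in R^+,\ n\in\bbZ,
\]
and we write $\bullet$ for its action. Let $A^+$ be the bottom dominant alcove, and
$N(\nu)$ the number of hyperplanes through $\nu$. For $\mu\in\Lambda\cap\overline{A^+}$
let $W_a(\mu)$ be the set of $y\in W_a$ such that $y\bullet\mu$ is in the upper closure
of $y\bullet A^+$. This means that $y\bullet A^+$ is on the negative side of every
hyperplane through $y\bullet\mu$. Each weight is $y\bullet\mu$ for a unique such pair
$(\mu,y)$.

The distance $\rd(y,x)$ counts the hyperplanes separating $y\bullet A^+$ from
$x\bullet A^+$, with sign $+$ if $x\bullet A^+$ is on the positive side and $-$
otherwise. Thus $\rd(z,y)+\rd(y,x)=\rd(z,x)$. We abbreviate Lusztig's periodic
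polynomial $Q^{y\bullet A^+,x\bullet A^+}\in\bbZ[q]$ from \cite{L} to $Q^{y,x}$.

The $G_1T$-Verma module $\hat\nabla(\nu)=\ind_{B_1T}^{G_1T}\nu$ has simple socle
$\hat L(\nu)$. Lusztig's character formula is the statement
\[
\tag{L}
[\hat\nabla(x\bullet0):\hat L(y\bullet0)]=Q^{y,x}(1)\qquad\text{for all }x,y\in W_a.
\]
We write $\soc^iM$ and $\rad^iM$ for the socle and radical series of a module $M$,
with layers $\soc_iM=\soc^iM/\soc^{i-1}M$ and $\rad_iM=\rad^iM/\rad^{i+1}M$. Their
common length is the Loewy length $\ell\ell(M)$, and $M$ is rigid if they consist of
the same submodules.

\begin{thm}
Assume $p>h$ and {\rm(L)}. Let $\nu=x\bullet\mu$ with $\mu\in\Lambda\cap\overline{A^+}$
and $x\in W_a(\mu)$. Then $\hat\nabla(\nu)$ is rigid, its Loewy length is
$1+\dim G/B-N(\nu)$, and for all $y\in W_a(\mu)$
\[
\sum_{i\in\bbN}q^{\frac{\rd(y,x)-i}{2}}\,
[\soc_{i+1}\hat\nabla(\nu):\hat L(y\bullet\mu)]=Q^{y,x}.
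\]
\end{thm}

This is the main theorem of \cite{AbK2}, without the two conditions on differential
operators that are inherited there from \cite{Ri}. The formula accounts for every
simple module of the block. The value $0$ assigned in \cite{AbK2} to the labels
$y\notin W_a(\mu)$ records that the regular simple modules with those labels vanish
under translation. The parabolic version is proved in (2.6).

The idea is as follows. Put $m=N(\nu)$, and translate a simple module of the singular
block into the regular block. The result is a graded module $Y$ living in degrees
$0,\dots,2m$. Let $r\ge0$ measure the failure of its minimal projective resolution to
be linear. A depth count shows that the complexity of $Y$ is at least $2N-2m+r$. On
the other hand, it is less than the Loewy length of the singular block, hence at
most $2N-2m$. So $r=0$, and adjunction then shows that translation onto the walls
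preserves the socle series of a Verma module.

Both bounds adapt known arguments. The upper bound (1.5) is due to Bergh \cite{B},
and the proof we include is the one by Koszul objects and ghost maps, cf.\
\cite{BIKO}. The lower bound (1.4) combines the linearity of truncations, as in
\cite{EG}, with the proof of the Auslander--Buchsbaum formula. Behind it is the fact
that the Koszul dual of a self-injective algebra is Artin--Schelter regular, cf.\
\cite{M}. The study of Loewy lengths under translation out of the walls goes back to
Irving \cite{I}; for $G_1T$ see \cite{AK}, \cite{Li} and \cite{AbK2}. No result of
\cite{AbK2} or \cite{Ri} is used below.

\bigskip
\begin{center}
$1^\circ$ {\bf Two bounds on complexity}
\end{center}

We assume $p>h$ and (L). All $G_1$- and $G_1T$-modules are finite dimensional.

\para{1.1}
We use the following standard facts \cite[II.9, II.11]{J}. There is an exact duality
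$M\mapsto M^\tau$ on $G_1T$-modules which fixes the simple modules. Both
$\hat\nabla(\nu)$ and $\hat\Delta(\nu)=\hat\nabla(\nu)^\tau$ have simple head and simple
socle. Simple modules have no self-extensions. The projective cover $\hat P(\nu)$ of
$\hat L(\nu)$ is also its injective hull, and remains its projective cover over $G_1$.
It has a filtration by modules $\hat\Delta(\xi)$, each occurring
$[\hat\Delta(\xi):\hat L(\nu)]$ times. In particular, projective modules are determined
by their characters. The modules whose composition factors have highest weights in
$W_a\bullet\nu$ form a direct summand $\cC(\nu)$ of the category.

Fix $\lambda\in\Lambda\cap A^+$. For $x\in W_a$ we write $L(x)$, $\nabla(x)$, $\Delta(x)$,
$P(x)$ for $\hat L(x\bullet\lambda)$, $\hat\nabla(x\bullet\lambda)$,
$\hat\Delta(x\bullet\lambda)$, $\hat P(x\bullet\lambda)$.

\para{1.2}
The hypothesis (L) enters through two theorems on the regular block $\cC(\lambda)$.
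Both are also used in \cite{AbK2}.

\medskip\noindent
(A) (\cite{AK}; see also \cite[18.19]{AJS}.) {\it One has $\ell\ell(\nabla(x))=N+1$,
$\ell\ell(P(x))=2N+1$, and
\[
\sum_{i\in\bbN}q^{\frac{\rd(y,x)-i}{2}}\,[\soc_{i+1}\nabla(x):L(y)]=Q^{y,x}
\qquad\text{for all }x,y\in W_a.
\]}

\noindent
(K) (\cite[18.17]{AJS}.) {\it The category $\cC(\lambda)$ is equivalent to that of finite
dimensional $p\bbZ R$-graded modules over a finite dimensional
$(p\bbZ R\times\bbZ)$-graded algebra $\bbE$, which is Koszul for its $\bbZ$-grading.}

\medskip
By a graded module we mean an object of $\cC(\lambda)$ with a compatible $\bbZ$-grading
$M=\bigoplus_jM_j$. Its submodules $M_{\ge j}$ have semisimple subquotients
$M_j=M_{\ge j}/M_{>j}$. They form the radical series of $M$ if $M$ has simple head, and
the socle series if $M$ has simple socle \cite[2.4.1]{BGS}. The modules $L(x)$ and
$P(x)$ are graded with head in degree $0$. By (A) the top degree of $P(x)$ is $2N$, and
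so $P(x)_{2N}=\soc P(x)\simeq L(x)$.

Let $\langle j\rangle$ raise degrees by $j$, and let $\ext^i$ denote extensions of graded
modules. Then
$\Ext^i_{G_1T}(M,M')=\bigoplus_j\ext^i(M,M'\langle j\rangle)$, and Koszulity says that
$\ext^i(L(x),L(y)\langle j\rangle)=0$ unless $i=j$. We note:
\[
\tag{1.2.1}
\parbox{0.8\textwidth}{If $M$ is graded and $\Sigma\subseteq W_a$, then the largest
quotient and the largest submodule of $M$ with no composition factor $L(v)$,
$v\in\Sigma$, are graded.}
\]
Indeed, they are defined by the images of all maps $P(v)\to M$ and by the kernels of
all maps $M\to P(v)$, and it suffices to use homogeneous maps.

Since $Q^{y,x}$ has no negative powers of $q$, (A) gives
\[
\tag{1.2.2}
[\rad_i\Delta(x):L(y)]=[\soc_{i+1}\nabla(x):L(y)]\ne0\ \Longrightarrow\ i\le\rd(y,x).
\]
By the filtration of $P(x)$ in (1.1), it follows that $\Delta(x)$ is the largest
quotient of $P(x)$ with no composition factor $L(v)$ such that $\rd(x,v)>0$. Dually,
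$\nabla(x)$ is the largest such submodule. So both are graded. We place the head of
$\Delta(x)$ and the socle of $\nabla(x)$ in degree $0$; then
$\Delta(x)_i\simeq\nabla(x)_{-i}$.

\para{1.3}
The commutative graded algebra $\cH=\bigoplus_i\mathrm H^{2i}(G_1,\Bbbk)$ is finitely
generated, and $\Ext^\bullet_{G_1}(M,M')$ is a finitely generated $\cH$-module for all
$G_1$-modules $M,M'$ (\cite{FP}; see also \cite[Th.~1.1]{FS}). The long exact sequences
are $\cH$-linear. Let $S$ be the direct sum of all simple $G_1$-modules, and put
\[
F(M)=\Ext^\bullet_{G_1}(M,S).
\]
The complexity $\cx M$ is the Krull dimension of the $\cH$-module $F(M)$. It depends
only on the dimensions of the spaces $\Ext^i_{G_1}(M,S)$. As $G_1T/G_1$ is a torus, for
a $G_1T$-module $M$ we have
\[
\tag{1.3.1}
F(M)=\bigoplus_{\xi\in\Lambda}\Ext^\bullet_{G_1T}(M,\hat L(\xi)).
\]

For a finitely generated graded $\cH$-module $V$ put $D^iV=\Ext^i_\cH(\Bbbk,V)$. This is
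a finite dimensional graded space. Recall that $\depth V=\inf\{i\mid D^iV\ne0\}$, and
that each nonzero graded submodule of $V$ has Krull dimension at least $\depth V$
\cite[1.2.13]{BH}.

\para{1.4}
If $M$ is graded, (1.3.1) refines to a decomposition of vector spaces
\[
F(M)=\bigoplus_rF_r(M),\qquad
F_r(M)=\bigoplus_{i\in\bbN,\ v\in W_a}\ext^i(M,L(v)\langle i+r\rangle).
\]
Maps of degree $0$ preserve the index $r$, and connecting maps lower it by $1$. By
Koszulity and induction on the length of $M$, we have $F_r(M)=0$ whenever $M_r=0$. For
$M\ne0$ let $\reg M$ be the largest $r$ with $F_r(M)\ne0$.

\begin{lem}
If $M\ne0$ is graded and $M_{>d}=0$, then $\cx M\ge 2N-d+\reg M$.
\end{lem}

\pf
Put $r=\reg M$ and let $j\ge r$. For $k>j$ the outer terms of the exact sequence
\[
F_k(M)\to F_k(M_{\ge j})\to F_{k-1}(M/M_{\ge j})
\]
vanish, so $F(M_{\ge j})=F_j(M_{\ge j})$. Since $F_j(M_{>j})=0$, the restriction
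$F(M_{\ge j})\to F(M_{>j})$ is zero. We get exact sequences of $\cH$-modules
\[
\tag{1.4.1}
0\to F(M_{>j})\xrightarrow{\ \partial\ }F(M_j)\to F(M_{\ge j})\to0\qquad(j\ge r),
\]
in which $\partial$ raises the cohomological degree by $1$.

Up to isomorphism there are finitely many graded $\cH$-modules $F(L(v))$. Let $t$ be
the least of their depths. Each $F(M_j)$ has depth at least $t$, so descending
induction on $j$ in (1.4.1) gives $\depth F(M_{\ge r})\ge t-(d-r)$. The restriction
$F(M)\to F(M_{\ge r})$ is injective on $F_r(M)\ne0$, because $F_r(M/M_{\ge r})=0$. Its
image is therefore a nonzero submodule, and
\[
\cx M\ge t-d+r.
\]

It remains to show that $t\ge2N$. Among all the spaces $D^tF(L(v))$ choose a nonzero
homogeneous element of the largest possible degree, say in $D^tF(L(u))$. Apply (1.4.1)
to $P=P(u)$, for which $\reg P=0$. When $j=2N-1$ the first term is $F(L(u))$, and
$D^t\partial$ kills the chosen element because it raises degrees. Hence
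$D^{t-1}F(P_{\ge2N-1})\ne0$. For $i<t$ and $j\ge0$, (1.4.1) gives a surjection
$D^{i-1}F(P_{\ge j})\to D^iF(P_{>j})$. Descending to $j=0$ we find $D^{t-2N}F(P)\ne0$, and
so $t\ge2N$.
\qed

\para{1.5}
The second bound does not involve gradings or (L).

\begin{lem}[Bergh]
Let $\cB$ be a sum of blocks of $G_1$-modules whose projective modules have Loewy
length at most $n+1$. Then the simple modules in $\cB$ have complexity at most $n$.
\end{lem}

\pf
Let $K_0$ be the direct sum of the simple modules in $\cB$, and put
$V_0=\Ext^\bullet_{G_1}(K_0,K_0)=F(K_0)$. By prime avoidance choose, for $i=1,\dots,n$, a
homogeneous $\zeta_i\in\cH$ of positive degree which is injective on $V_{i-1}$ in large
degrees, and put $V_i=V_{i-1}/\zeta_iV_{i-1}$. It suffices to show that $V_n$ vanishes in
large degrees.

In the stable category of $\cB$ form triangles
\[
K_i\xrightarrow{\ g_i\ }K_{i-1}\xrightarrow{\ \zeta_i\ }K_{i-1}[\deg\zeta_i]\to K_i[1].
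\]
The long exact sequences show, by induction on $i$, that the following hold in large
degrees. Both $\Ext^\bullet_{G_1}(K_0,K_i)$ and $\Ext^\bullet_{G_1}(K_i,K_0)$ are
isomorphic to shifts of the $\cH$-module $V_i$. The map $g_i$ induces zero on
$\Ext^\bullet_{G_1}(K_0,-)$ and a surjection on $\Ext^\bullet_{G_1}(-,K_0)$. So it is enough
to prove that $g=g_1\cdots g_n$ is zero.

Fix $a>0$ such that every $g_i$ induces zero on $\Ext^a_{G_1}(K_0,-)$. We claim that
$g_1\cdots g_i$ kills $\Ext^a_{G_1}(M,K_i)$ for all $M\in\cB$ with $\ell\ell(M)\le i$.
Indeed, for $f$ in this group, $g_if$ restricts to zero on $\soc M$. It therefore comes
from $\Ext^a_{G_1}(M/\soc M,K_{i-1})$, and induction applies.

Now $K_n[a]$, like any object of the stable category, is isomorphic to a syzygy $M$
contained in the radical of a projective module. Then $\ell\ell(M)\le n$. The claim,
applied to the isomorphism $M\to K_n[a]$, gives $g=0$.
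\qed

\bigskip
\begin{center}
$2^\circ$ {\bf Translation and the Loewy series}
\end{center}

Fix $\mu\in\Lambda\cap\overline{A^+}$ and put $m=N(\mu)$. The stabilizer $W_\mu$ of $\mu$ in
$W_a$ is generated by the reflections in the walls of $A^+$ through $\mu$. Its longest
element $w_\mu$ has length $m$. For $y\in W_a(\mu)$ and $w\in W_\mu$ we have
$\rd(y,yw)=\ell(w)$.

\para{2.1}
We recall the translation functors $\On:\cC(\lambda)\to\cC(\mu)$ and
$\Off:\cC(\mu)\to\cC(\lambda)$ from \cite[II.9.22]{J}. They are exact, adjoint to each
other on both sides, and commute with $\tau$. For $y\in W_a$,
\[
\On\nabla(y)\simeq\hat\nabla(y\bullet\mu),\qquad
\On L(y)\simeq
\begin{cases}
\hat L(y\bullet\mu)&\text{if }y\in W_a(\mu),\\
0&\text{otherwise.}
\end{cases}
\]
In particular $\On$ preserves semisimplicity. For $y\in W_a(\mu)$ the module
$\Off\hat\nabla(y\bullet\mu)$ has a filtration with factors $\nabla(yw)$, $w\in W_\mu$, each
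occurring once. The highest of them, $\nabla(yw_\mu)$, is a quotient \cite[II.9.8]{J}.

It follows that for $y\in W_a(\mu)$
\[
\tag{2.1.1}
\Off\hat P(y\bullet\mu)\simeq P(y),\qquad
\On P(y)\simeq\hat P(y\bullet\mu)^{\oplus|W_\mu|}.
\]
Indeed, both functors preserve projectives. The first isomorphism follows on
computing the head by adjunction. The second holds because $\On\Off$ multiplies the
character of a Verma module, hence of a projective module, by $|W_\mu|$.

\para{2.2}
The next lemma is the familiar identity $Q^{y,yw}=1$, cf.\ \cite[18.15]{AJS} and
\cite[2.4]{AbK2}. We give a direct proof.

\begin{lem}
Let $y\in W_a(\mu)$ and $w\in W_\mu$. Then $L(y)$ occurs exactly once in $\Delta(yw)$, in
degree $\ell(w)$. Equivalently, it occurs exactly once in $\nabla(yw)$, in degree
$-\ell(w)$.
\end{lem}

\pf
The multiplicity is $1$ because $\On\Delta(yw)\simeq\hat\Delta(y\bullet\mu)$. For the degree
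we use induction on $\ell(w)$. Put $u=yw$, and let $s\in W_\mu$ be a simple reflection
with $ws>w$, so that $\rd(u,us)=1$. Choose $\mu'\in\Lambda\cap\overline{A^+}$ with
stabilizer $\{1,s\}$ \cite[II.6.3]{J}. Both $y$ and $u$ lie in $W_a(\mu')$.

As $T_\lambda^{\mu'}\Delta(us)\simeq\hat\Delta(u\bullet\mu')$, the module $L(u)$ occurs in
$\Delta(us)$, and by (1.2.2) it does so in degree $1$. Let
$\phi:P(u)\langle1\rangle\to\Delta(us)$ be a nonzero map of degree $0$. By (1.2.2) the
composition factors $L(v)$ of $\im\phi$ have $\rd(v,us)\ge1$, that is, $\rd(u,v)\le0$. So
$\phi$ factors through $\Delta(u)\langle1\rangle$. The submodule
$T_\lambda^{\mu'}(\im\phi)$ of $\hat\Delta(u\bullet\mu')$ contains the highest weight space,
so it is the whole module. Thus $T_\lambda^{\mu'}$ kills the cokernel of $\phi$, while it
does not kill $L(y)$. The factor $L(y)$ of $\Delta(us)$ therefore comes from
$\Delta(u)\langle1\rangle$, where it has degree $\ell(w)+1$.
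\qed

\para{2.3}
We come to the main step.

\begin{prop}
Let $L$ be a simple module in $\cC(\mu)$. Then $Y=\Off L$ has a grading for which it is
generated by $Y_0$ and $\reg Y=0$. In particular, $\ext^1(Y,M)=0$ for every graded
module $M$ with $M=M_{\ge2}$.
\end{prop}

\pf
Write $L=\hat L(y\bullet\mu)$ with $y\in W_a(\mu)$, and put $\hat P=\hat P(y\bullet\mu)$.

(a) {\it $Y$ is a graded quotient of $P(y)$.}
Put $\Sigma=W_a(\mu)\setminus\{y\}$, and apply $\Off$ to a minimal projective
presentation of $L$. As $L$ has no self-extensions, (2.1.1) shows that $Y$ is the
cokernel of a map to $P(y)$ from a sum of modules $P(z)$, $z\in\Sigma$. Also
$\Hom(P(z),Y)\simeq\Hom(\On P(z),L)=0$ for $z\in\Sigma$. So $Y$ is the largest quotient
of $P(y)$ with no factor $L(z)$, $z\in\Sigma$, and (1.2.1) applies.

(b) {\it The top degree $d$ of $Y$ is $2m$.}
The module $Y$ is self-dual with simple head. Its degree filtration is thus both its
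radical and its socle series, and $Y_j\simeq Y_{d-j}$. By adjunction there is a nonzero
map $Y\to\nabla(yw_\mu)$, which we may take homogeneous. Its image has socle $L(yw_\mu)$
in degree $0$, and head $L(y)$ in degree $-m$ by (2.2). Hence $L(yw_\mu)$ occurs in
$Y_m$, and so also in $Y_{d-m}$. But $Y\subseteq\Off\hat\nabla(y\bullet\mu)$, where
$L(yw_\mu)$ occurs only once by (2.1). Therefore $d-m=m$.

(c) {\it $\ell\ell(\hat P)\le2N-2m+1$.}
By (b) the composite
\[
P(y)_{\ge2m}\hookrightarrow P(y)=\Off\hat P\to\Off L
\]
is nonzero. So is the adjoint composite $\On(P(y)_{\ge2m})\to\hat P\to L$, whose first
map is therefore surjective. Now $P(y)_{\ge2m}$ has a filtration with $2N-2m+1$
semisimple layers, and $\On$ preserves semisimplicity.

(d) {\it $\reg Y=0$.}
By (1.3.1), the simple modules of $\cC(\mu)$ restrict to the simple modules of a sum of
blocks of $G_1$. As (c) holds for every $y\in W_a(\mu)$, (1.5) gives $\cx L\le2N-2m$. By
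(1.3.1) and adjunction there is an isomorphism of graded vector spaces
\[
F(Y)\simeq\bigoplus_{v\in W_a}\Ext^\bullet_{G_1T}(L,\On L(v))=F(L).
\]
Together with (1.4) and (b) this yields
\[
2N-2m+\reg Y\le\cx Y=\cx L\le2N-2m.
\]
Since $F_0(Y)\ne0$, we get $\reg Y=0$. In particular $\ext^1(Y,L(v)\langle j\rangle)=0$ for
all $v$ and all $j\ge2$, which gives the last assertion.
\qed

\medskip
Two of the intermediate bounds were known by other means. Equality in (c) is shown in
\cite[2.5]{AbK2}, and $\cx L\le2N-2m$ also follows from the theory of support varieties
\cite{NPV}.

\para{2.4}
We can now compare the Loewy series in the two blocks.

\begin{prop}
Let $M$ be a graded module such that $\On M$ has simple socle, and let $b$ be the largest
integer with $\On M_b\ne0$.

{\rm(i)} For all $i\in\bbN$ one has $\soc^i(\On M)=\On(M_{>b-i})$.

{\rm(ii)} If in addition $M$ and $\On M$ have simple heads and $M^\tau$ admits a grading,
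then $\On M$ is rigid.
\end{prop}

\pf
(i) We have $\On(M_{>b})=0$. The submodule $\On(M_{\ge b})\simeq\On M_b$ is nonzero and
semisimple, so it is the socle of $\On M$. It suffices to show, for each $j\le b$, that
the semisimple submodule $\On M_j$ of $\On(M/M_{>j})$ is the whole socle. By adjunction
this means that every map $f:Y\to M/M_{>j}$, with $Y=\Off L$ as in (2.3), has its image
in $M_j$.

We may assume that $f$ is homogeneous, sending $Y_0$ to degree $a$. If $a\ge j$ there is
nothing to prove. If $a<j$, then $M_{>j}$ lives in degrees $\ge a+2$, so
$\ext^1(Y\langle a\rangle,M_{>j})=0$ by (2.3). Hence $f$ lifts to a map
$\tilde f:Y\langle a\rangle\to M$ of degree $0$. The adjoint map $L\to\On M$ lands in the
socle $\On(M_{\ge b})$, so $\tilde f$ lands in $M_{\ge b}$. But $Y\langle a\rangle$ is generated
in degree $a<b$. Thus $\tilde f=0$, and $f=0$.

(ii) The $M_{\ge j}$ form the radical series of $M$. The dual filtration is the socle
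series of $M^\tau$, which is its degree filtration because $M^\tau$ has simple socle. By
(i) for $M^\tau$, the functor $\On$ takes it to the socle series of $(\On M)^\tau$, up to
repetitions at the ends. Dualizing back, the submodules $\On(M_{\ge j})$ form the radical
series of $\On M$. By (i) they also form its socle series.
\qed

\para{2.5}
{\bf Proof of the theorem.}
Let $\nu=x\bullet\mu$ with $x\in W_a(\mu)$, so that $N(\nu)=m$. Apply (2.4) to
$M=\nabla(x)$. Here $\On M=\hat\nabla(\nu)$ and $b=0$. Thus $\hat\nabla(\nu)$ is rigid, and
\[
\soc_{i+1}\hat\nabla(\nu)\simeq\On\soc_{i+1}\nabla(x)\qquad\text{for all }i\in\bbN.
\]
The multiplicity formula now follows from (A) and the effect of $\On$ on simple modules.

For the Loewy length apply (2.4.i) to $M=\nabla(xw_\mu)$, for which again
$\On M=\hat\nabla(\nu)$. The socle of $\On M$ is $\On L(x)$, so $b=-m$ by (2.2). By (A) the
lowest degree of $M$ is $-N$. As $M_{-N}$ is a quotient of $M$, hence of
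$\Off\hat\nabla(\nu)$, adjunction gives $\On M_{-N}\ne0$. So $\soc^i\hat\nabla(\nu)$ is the
whole module exactly when $-m-i<-N$. That is, $\ell\ell(\hat\nabla(\nu))=N-m+1$.
\qed

\para{2.6}
Finally let $J$ be a set of simple roots and $P_J\supseteq B$ the corresponding parabolic
subgroup. Let $\hat L^J(\xi)$ be the simple $(P_J)_1T$-module of highest weight $\xi$, and
put
\[
V_J(\xi)=\ind_{(P_J)_1T}^{G_1T}\hat L^J(\xi)\subseteq\hat\nabla(\xi).
\]
Let $R_J^+=R^+\cap\bbZ J$ and
$R_\nu^+=\{\alpha\in R^+\mid\langle\nu+\rho,\alpha^\vee\rangle\in p\bbZ\}$.

\begin{thm}
Let $\nu=x\bullet\mu$ with $x\in W_a(\mu)$. Then $V_J(\nu)$ is rigid of Loewy length
$1+|R^+\setminus(R_J^+\cup R_\nu^+)|$, and for all $y\in W_a(\mu)$ and $i\ge1$
\[
[\soc_iV_J(\nu):\hat L(y\bullet\mu)]=[\soc_iV_J(x\bullet\lambda):\hat L(y\bullet\lambda)].
\]
\end{thm}

The regular multiplicities on the right are computed in \cite[\S5]{AbK1}. Substituting
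them gives the formula of \cite[2.3]{AbK2}.

\medskip
\pf
Put $\eta=x\bullet\lambda$ and $M=V_J(\eta)$. Every $V_J(\xi)$ has simple head and socle,
and $\On M\simeq V_J(\nu)$ \cite[1.4, 2.3]{AbK1}. These two facts do not depend on (L).

Projection onto the weight spaces in $\eta+\bbZ J$ is exact, and on $\nabla(x)$ it is the
evaluation map onto $\ind_{B_1T}^{(P_J)_1T}\eta$. It takes a composition factor
$\hat L(\xi)$ of $\nabla(x)$ to $\hat L^J(\xi)$ if $\xi\in\eta+\bbZ J$, and to $0$ otherwise.
By Frobenius reciprocity, $M$ is therefore the largest submodule of $\nabla(x)$ with no
factor $\hat L(\xi)$ such that $\eta\ne\xi\in\eta+\bbZ J$. Dually, $M^\tau$ is the largest
such quotient of $\Delta(x)$. Both are graded by (1.2.1). So (2.4) applies with $b=0$, and
gives the rigidity and the multiplicities.

For the length we argue as in \cite[2.6]{AbK2}. For $w$ in the Weyl group put
\[
Z_w=\ind_{(wBw^{-1})_1T}^{G_1T}\bigl(\nu+(p-1)(w\rho-\rho)\bigr).
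\]
These modules all have dimension $p^N$ and simple head. Take a reduced expression
$w_0=s_{\alpha_1}\cdots s_{\alpha_N}$ of the longest element which begins with one of the
longest element $w_J$ for $J$. By \cite[\S2]{AK} there is a chain of $N$ maps
\[
Z_{w_0}\to\cdots\to Z_{w_J}\to\cdots\to Z_{s_{\alpha_1}}\to Z_1=\hat\nabla(\nu)
\]
whose composite has image $\hat L(\nu)$. The map leaving
$Z_{s_{\alpha_1}\cdots s_{\alpha_i}}$ is bijective exactly when
$s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i\in R_\nu^+$. The part starting at $Z_{w_J}$ is
induced from the same chain for the Levi subgroup, so its image is $V_J(\nu)$.

Each map that is not bijective lands in the radical of its target. There are
$k=|R_J^+\setminus R_\nu^+|$ such maps after $Z_{w_J}$, and
$k'=|R^+\setminus(R_J^+\cup R_\nu^+)|$ before it. Hence
\[
V_J(\nu)\subseteq\rad^k\hat\nabla(\nu),\qquad \rad^{k'}V_J(\nu)\ne0.
\]
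Since $\ell\ell(\hat\nabla(\nu))=k+k'+1$ by (2.5), we conclude that
$\ell\ell(V_J(\nu))=k'+1$.
\qed

\begin{thebibliography}{AAAAA}

\bibitem[AbK1]{AbK1}
Abe, N. and Kaneda, M.,
{\it Loewy series of parabolically induced $G_1T$-Verma modules},
J. Inst. Math. Jussieu {\bf 14} (2015), 185--220; arXiv:1210.1734

\bibitem[AbK2]{AbK2}
Abe, N. and Kaneda, M.,
{\it Loewy structure of $G_1T$-Verma modules of singular highest weights},
arXiv:1501.07029

\bibitem[AJS]{AJS}
Andersen, H. H., Jantzen, J. C. and Soergel, W.,
Representations of quantum groups at a $p$-th root of unity and of semisimple groups in
characteristic $p$: independence of $p$, Ast\'erisque {\bf 220}, 1994

\bibitem[AK]{AK}
Andersen, H. H. and Kaneda, M.,
{\it Loewy series of modules for the first Frobenius kernel in a reductive algebraic
group}, Proc. London Math. Soc. (3) {\bf 59} (1989), 74--98

\bibitem[BGS]{BGS}
Beilinson, A., Ginzburg, V. and Soergel, W.,
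{\it Koszul duality patterns in representation theory},
J. Amer. Math. Soc. {\bf 9} (1996), 473--527

\bibitem[B]{B}
Bergh, P. A.,
{\it Representation dimension and finitely generated cohomology},
Adv. Math. {\bf 219} (2008), 389--400; arXiv:0711.2794

\bibitem[BIKO]{BIKO}
Bergh, P. A., Iyengar, S. B., Krause, H. and Oppermann, S.,
{\it Dimensions of triangulated categories via Koszul objects},
Math. Z. {\bf 265} (2010), 849--864; arXiv:0802.0952

\bibitem[BH]{BH}
Bruns, W. and Herzog, J., Cohen--Macaulay Rings, revised ed., 1998
(Cambridge Univ. Press)

\bibitem[EG]{EG}
Eisenbud, D. and Goto, S.,
{\it Linear free resolutions and minimal multiplicity},
J. Algebra {\bf 88} (1984), 89--133

\bibitem[FP]{FP}
Friedlander, E. M. and Parshall, B. J.,
{\it Cohomology of infinitesimal and discrete groups},
Math. Ann. {\bf 273} (1986), 353--374

\bibitem[FS]{FS}
Friedlander, E. M. and Suslin, A.,
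{\it Cohomology of finite group schemes over a field},
Invent. Math. {\bf 127} (1997), 209--270

\bibitem[H]{H}
Hardesty, W.,
{\it Explicit calculations in an infinitesimal singular block of $SL_N$},
arXiv:1805.04614

\bibitem[I]{I}
Irving, R. S.,
{\it Projective modules in the category $\mathcal O_S$: Loewy series},
Trans. Amer. Math. Soc. {\bf 291} (1985), 733--754

\bibitem[J]{J}
Jantzen, J. C., Representations of Algebraic Groups, 2nd ed., 2003
(Amer. Math. Soc.)

\bibitem[Li]{Li}
Lin, Z.,
{\it Loewy series of certain indecomposable modules for Frobenius subgroups},
Trans. Amer. Math. Soc. {\bf 332} (1992), 391--409

\bibitem[Lu]{L}
Lusztig, G.,
{\it Hecke algebras and Jantzen's generic decomposition patterns},
Adv. Math. {\bf 37} (1980), 121--164

\bibitem[M]{M}
Mart\'{\i}nez-Villa, R.,
{\it Graded, selfinjective, and Koszul algebras},
J. Algebra {\bf 215} (1999), 34--72

\bibitem[NPV]{NPV}
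Nakano, D. K., Parshall, B. J. and Vella, D. C.,
{\it Support varieties for algebraic groups},
J. reine angew. Math. {\bf 547} (2002), 15--49

\bibitem[Ri]{Ri}
Riche, S.,
{\it Koszul duality and modular representations of semisimple Lie algebras},
Duke Math. J. {\bf 154} (2010), 31--134

\end{thebibliography}
\end{document}
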